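\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{dfn}{Definition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{corollary}[dfn]{Corollary}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Decomposing graphs under connectivity constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Stiebitz, minimum degree $s+t+1$ suffices to split a graph into two parts of minimum degree at least $s$ and $t$.
Thomassen conjectured that the same is true with connectivity in place of minimum degree, and Hajnal showed in 1983 that connectivity $4s+4t-13$ suffices for $s,t\geq 3$.
We prove that connectivity $t+O(\min\{s+\log t,\,s^3\})$ suffices.
Thus the conjectured bound is correct up to an additive constant for every fixed $s$, and it is asymptotically correct whenever $s=o(t)$.
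In our partition, moreover, every vertex has at least $t$ neighbors in the $t$-connected part.
It follows that for each graph $H$ there is a constant $c_H$ such that every $(t+c_H)$-connected graph contains a subdivision of $H$ whose deletion leaves a $t$-connected graph.
\end{abstract}

\section{Introduction}

We work with finite simple graphs.
For a vertex $v$ and a vertex set $A$ of a graph $G$, let $d_A(v)$ be the number of neighbors of $v$ in $A$.
The two parts of a {\it partition} $(A,B)$ of $V(G)$ are required to be non-empty.
A graph is {\it $k$-connected} if it has more than $k$ vertices and stays connected whenever fewer than $k$ vertices are deleted.
Logarithms are to base two.

In 1983, Thomassen \cite{T83} started two parallel lines of research, on decomposing graphs under minimum degree constraints and under connectivity constraints.
He conjectured that the answer is $s+t+1$ in both problems.
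For minimum degree this was confirmed by Stiebitz.

\begin{thm}\label{Thm:Sti} (Stiebitz \cite{Sti})
Every graph $G$ of minimum degree at least $s+t+1$ has a partition $(A,B)$ in which $G[A]$ has minimum degree at least $s$ and $G[B]$ has minimum degree at least $t$.
\end{thm}

Slightly less is needed in sparse graphs.
Kaneko \cite{Kan} lowered the bound to $s+t$ for triangle-free graphs.
For $s,t\geq 2$, it was lowered to $s+t-1$ by Diwan \cite{Diwan} for graphs of girth at least five, and by Ma and Yang \cite{MY} for all $C_4$-free graphs.

The connectivity problem is far less understood.
Let $f(s,t)$ be the least integer such that every $f(s,t)$-connected graph $G$ has a partition $(A,B)$ in which $G[A]$ is $s$-connected and $G[B]$ is $t$-connected.
Thomassen \cite{T83} proved that $f(s,t)$ exists, and his theorem on non-separating cycles \cite{T81} gives the conjectured value $f(2,t)=t+3$.
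Hajnal \cite{Haj} proved that $f(s,t)\leq 4s+4t-13$ for $s,t\geq 3$.
Bounds of this type are obtained by first splitting the graph under degree constraints, and then applying Mader's theorem \cite{Mad72} that large average degree forces a highly connected subgraph (see the survey \cite{Kri}).
The second step necessarily loses a constant factor, because $K_{t-1,n}$ has average degree close to $2t-2$ and no $t$-connected subgraph.
To our knowledge, the bound $f(s,t)\leq (1+o(1))t$ was not known for any fixed $s\geq 3$.

K\"uhn and Osthus \cite{KO} strengthened Thomassen's theorem in another direction.
They showed that connectivity $O(k^2)$ forces a partition $(A,B)$ into $k$-connected parts such that every vertex of $A$ has $k$ neighbors in $B$.
A linear bound was obtained by Ma and Wu \cite{MW} for the minimum degree version of this statement, and recently by Zhou, Yan and Gao \cite{ZYG} for the connectivity version.

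Our main result is the following.

\begin{thm}\label{Thm:main}
There is an absolute constant $C\in\mathbb{N}$ with the following property.
Let $s,t$ be positive integers and let
$$g(s,t)=C\min\{s+\log t,\ s^3\}.$$
Then every graph $G$ of connectivity at least $t+g(s,t)$ has a partition $(A,B)$ such that
$G[A]$ is $s$-connected, $G[B]$ is $t$-connected, and $d_B(x)\geq t$ for every $x\in A$.
\end{thm}

The complete graph $K_{s+t+1}$ shows that $f(s,t)\geq s+t+1$.
Hence Theorem \ref{Thm:main} is tight in three senses.
First, for fixed $s$ it determines $f(s,t)$ up to an additive constant.
Second, it gives $f(s,t)=(1+o(1))(s+t+1)$ whenever $s=o(t)$.
Third, it gives $f(s,t)-t=\Theta(s)$ whenever $t\leq 2^{O(s)}$.
We do not determine $f(s,t)$ exactly, and we do not know whether the error term can be reduced to $O(s)$ for all $t$.
The case $s=t$ contains the linear bound of \cite{ZYG}, although we make no attempt to optimize constants.

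Applying the theorem repeatedly, we obtain a version for more parts.

\begin{corollary}
Let $s_1,\ldots,s_k,t$ be positive integers.
Every graph of connectivity at least $t+C(s_1^3+\cdots+s_k^3)$ can be partitioned into $k+1$ parts which induce subgraphs of connectivity at least $s_1,\ldots,s_k$ and $t$.
\end{corollary}

In Theorem \ref{Thm:main}, the graph $G[B]$ stays $t$-connected when any vertices of $A$ are added to it.
Also, for every graph $H$, sufficiently large minimum degree forces a subdivision of $H$ \cite{Mad67}.
Finding such a subdivision in $G[A]$ extends the non-separating cycle theorem to arbitrary subdivisions, with a loss of connectivity that is still independent of $t$.

\begin{corollary}
For every graph $H$ there is a constant $c_H$ such that, for all $t$, every $(t+c_H)$-connected graph $G$ contains a subdivision $H'$ of $H$ for which $G-V(H')$ is $t$-connected.
\end{corollary}

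If $G$ has a small $s$-connected subgraph, then Theorem \ref{Thm:main} is immediate.
So the problem is really about locally sparse graphs, as in \cite{Diwan,MY}.
In such graphs we first find, within any suitable region, an $s$-connected subgraph whose deletion hardly lowers the minimum degree.
Its deletion may still separate two large parts of the graph.
In that case we enlarge a robustly connected set, which the next choice of the subgraph has to avoid.
This cannot go on forever.

Section 2 contains notation, some simple propositions and the statement of the key lemma.
We prove this lemma in Section 3, and Theorem \ref{Thm:main} in Section 4.

\section{Notations and propositions}

For $P\subseteq V(G)$, let $N(P)$ be the set of vertices outside $P$ with a neighbor in $P$.
A {\it separation} of a graph is a triple $(P,S,Q)$ of disjoint, possibly empty, sets which cover its vertex set and have no edge between $P$ and $Q$.
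Its {\it order} is $|S|$.
Besides the theorems of Hall and Menger, we use the following result.

\begin{thm}\label{Thm:Mader} (Mader \cite{Mad72})
Every graph of average degree at least $4s$ has an $s$-connected subgraph.
\end{thm}

\begin{prop}\label{Prop:sparse}
Let $m=8\cdot 10^6s$ and $K\geq 2000m$.
Suppose that $G$ has no $s$-connected subgraph on at most $2m$ vertices, and let $P,S\subseteq V(G)$.
\begin{itemize}
\item[(i)] If $|S|\leq 1000K$, then fewer than $m$ vertices $v$ satisfy $d_S(v)\geq K/1000$.
\item[(ii)] If $|S|\leq 100K$ and $d_{P\cup S}(v)\geq K/5$ for all $v\in P$, then $|P|<m$ or $|P|>900K$.
\end{itemize}
\end{prop}
\begin{proof}
For (i), suppose that $Y$ is a set of $m$ such vertices.
Each of them has at least $K/2000\geq m$ neighbors in $S\setminus Y$.
So it has, in expectation, at least $m/(2\cdot 10^6)=4s$ neighbors in a random $m$-subset $S'$ of $S\setminus Y$.
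Thus some $G[Y\cup S']$ has average degree at least $4s$, contrary to Theorem \ref{Thm:Mader}.
For (ii), if $|P|\leq 900K$, then apply (i) to $P\cup S$.
\end{proof}

The next fact is the usual double counting of K\H{o}v\'ari, S\'os and Tur\'an.

\begin{prop}\label{Prop:KST}
Let $G$ be $K_{s,s}$-free, $S\subseteq V(G)$ and $c\geq 2s$.
Then at most $s(2|S|/c)^s$ vertices $v$ satisfy $d_S(v)\geq c$.
\end{prop}
\begin{proof}
Each such vertex is a common neighbor of at least $(c/2)^s/s!$ of the $s$-subsets of $S$.
There are at most $|S|^s/s!$ such subsets, and each has fewer than $s$ common neighbors.
\end{proof}

We need two estimates for the binomial distribution. For positive integers $a,b$ and $d\leq K$,
\begin{align}
\Pr[\Bin(K,q)\geq b]&\leq (eKq/b)^b, \label{equ:tail}\\
\Pr[\Bin(d,q)\geq a+b]&\leq \Pr[\Bin(d,q)\geq a]\cdot \Pr[\Bin(K,q)\geq b]. \label{equ:split}
\end{align}
The second follows by exposing the trials up to the $a$-th success.

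Now let $G$ have minimum degree at least $K$.
Fix an edge-minimal spanning subgraph $G^*$ of minimum degree at least $K$, and let $L$ be the set of vertices of degree exactly $K$ in $G^*$.
By minimality, every edge of $G^*$ has an end in $L$.
For every vertex $z$, fix a set $N^*(z)$ of exactly $K$ of its neighbors in $G^*$, and write $d^*_Z(z)=|N^*(z)\cap Z|$.
Note that
\begin{equation}\label{equ:L}
\begin{gathered}
\text{each vertex of $L$ lies in at most $K$ of the sets $N^*(z)$,}\\
\text{and $N^*(z)\subseteq L$ whenever $z\notin L$.}
\end{gathered}
\end{equation}
Borrowing a term from graph coloring \cite{HMR}, we call a set $A$ {\it $\gamma$-frugal} if $d^*_A(z)\leq \gamma$ for all $z\in V(G)$.
Then every vertex of $G$ has at least $K-\gamma$ neighbors outside $A$.
Subsets of $\gamma$-frugal sets are $\gamma$-frugal.

\begin{lem}\label{Lem:frugal}
There are absolute constants $s_0$ and $C_0$ such that the following holds for $s\geq s_0$, $K\geq C_0s$ and $\gamma=C_0\min\{s+\log K,\,s^3\}$.
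Let $G$ be a $K_{s,s}$-free graph of minimum degree at least $K$, with $G^*$ and $N^*$ as above.
Let $F$ and $\Pi$ be disjoint vertex sets with $F\neq\emptyset$, $e(G^*[F])\geq K|F|/8$ and $|\Pi|\leq 120K$.
Then there is a $\gamma$-frugal set $A\subseteq (F\cup N(F))\setminus \Pi$ such that $G[A]$ is $s$-connected.
\end{lem}

\section{The proof of Lemma \ref{Lem:frugal}}

We take a sparse random set and add vertices having many neighbors in it.
This is a familiar way to produce small dense subgraphs; see \cite{JST,HJJS} for much finer results on their order.
Our task is to make the resulting set frugal, with no bound on the maximum degree of $G$.

Throughout, $s_0$ and $C_0$ are sufficiently large. Define $r$ and $q_0$ by
$$\begin{array}{lll}
r=8s+\lceil\log K\rceil, & q_0=32r/K & \text{ if } \log K\leq s^3,\\[3pt]
r=8s, & q_0=K^{-1-1/(2r)} & \text{ if } \log K> s^3.
\end{array}$$
In both cases $q_0\leq 1/100$, and \eqref{equ:tail} gives
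\begin{equation}\label{equ:q0}
\Pr[\Bin(K,q_0)\geq 200r]\leq K^{-5}.
\end{equation}
Put $\psi_q(d)=\Pr[\Bin(d,q)\geq r]$ and
$$\Phi(q)=\max_{\emptyset\neq Z\subseteq F}\ \frac{1}{q|Z|}\sum_{y\in L\setminus \Pi}\psi_q(d^*_Z(y)).$$
The function $\Phi$ is continuous and tends to $0$ as $q\to 0$.
If $\Phi(q_0)\geq 4K^2$, choose $q\leq q_0$ with $\Phi(q)=4K^2$. Otherwise let $q=q_0$.
Either way $\Phi(q)\leq 4K^2$. From now on we write $\psi=\psi_q$.

\medskip

\noindent {\bf Claim 1.} Let $X\subseteq F$, and let $R_0$ contain each vertex of $X$ independently with probability $q$.
There is a rule which selects a $202r$-frugal subset $R$ of $R_0$ such that, for all $S\subseteq T\subseteq X$ with $|S|=r$,
\begin{equation}\label{equ:survive}
\Pr[\,S\subseteq R \mid R_0\cap T=S\,]\geq 3/4.
\end{equation}
In particular, $\Pr[d^*_R(y)\geq r]\geq \frac34\psi(d^*_X(y))$ for every vertex $y$.

\begin{proof}
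Let $\emptyset\neq Z\subseteq X$.
By \eqref{equ:L}, at most $K|Z|$ vertices $z\notin L$ have $d^*_Z(z)>0$. Hence
$$\sum_{z\in V(G)}\psi(d^*_Z(z))\leq 4K^2q|Z|+|\Pi|+K|Z|\leq K^2|Z|.$$
As each $N^*(z)$ has size $K$, some $x\in Z$ satisfies $\sum_{z:\,x\in N^*(z)}\psi(d^*_Z(z))\leq K^3$.
Place such a vertex of $X$ last and repeat with the remaining vertices.
This orders $X$ so that, if $Z_x$ consists of $x$ and its predecessors, then
\begin{equation}\label{equ:order}
\sum_{z:\,x\in N^*(z)}\psi(d^*_{Z_x}(z))\leq K^3 \quad\text{for all } x\in X.
\end{equation}

Obtain $R$ from $R_0$ by discarding each $x$ for which some set $N^*(z)$ contains $x$ and has at least $202r$ vertices in $R_0\cap Z_x$.
Among any $202r$ vertices of $R_0\cap N^*(z)$ the last one is discarded, so $R$ is $202r$-frugal.

Condition on $R_0\cap T=S$.
If $x\in S$ is discarded because of $z$, then $N^*(z)\cap Z_x$ contains at least $201r$ vertices of $R_0\setminus T$.
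By \eqref{equ:split} and \eqref{equ:q0}, this has probability at most $K^{-5}\psi(d^*_{Z_x}(z))$.
By \eqref{equ:order}, some vertex of $S$ is discarded with probability at most $rK^{-2}\leq 1/4$.
This proves \eqref{equ:survive}.
For the last assertion, expose $R_0$ on $N^*(y)\cap X$ one vertex at a time until $r$ of its members are found,
and apply \eqref{equ:survive} with $T$ the set of exposed vertices.
\end{proof}

\noindent {\bf Definition 1.} A {\it star on $R$} consists of a {\it center} $y\in L\setminus \Pi$ and $r$ {\it leaves} in $N^*(y)\cap R$.
A family of stars on $R$ is {\it rich} if it has more than $|R|$ members and stars with the same center have disjoint sets of leaves.

\medskip

\noindent {\bf Claim 2.} It suffices to find a $202r$-frugal set $R\subseteq F$ and a rich family of stars on $R$ whose centers form a $(\gamma/2)$-frugal set.

\begin{proof}
Suppose that the family has $n$ stars, and let $A_0$ consist of $R$ and their centers.
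Then $A_0\subseteq (F\cup N(F))\setminus\Pi$, and $A_0$ is $\gamma$-frugal since $202r\leq\gamma/2$.
Every edge lies in at most two of the stars.
So $G[A_0]$ has at least $rn/2$ edges and at most $2n$ vertices, and its average degree is at least $r/2\geq 4s$.
Now apply Theorem \ref{Thm:Mader}.
\end{proof}

We distinguish three cases. In each of them, $R_0$ and $R$ are the random sets of Claim 1 for a suitable $X$, so that $\E|R|\leq q|X|$.

\medskip

\noindent {\bf Case 1:} $\Phi(q)=4K^2$.

\medskip

Let $X$ attain the maximum in the definition of $\Phi(q)$.
By Claim 1, the expected number of $y\in L\setminus\Pi$ with $d^*_R(y)\geq r$ is at least $3K^2q|X|$.
So for some outcome there are more than $K^2|R|$ such vertices.
By \eqref{equ:L}, each of them lies in a common set $N^*(z)$ with at most $K(K-1)$ others.
Hence we can greedily choose more than $|R|$ of them which form a $1$-frugal set.
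One star at each chosen vertex gives the family required in Claim 2.

\medskip

In the remaining cases $q=q_0$. Let $Y=\{y\in L\cap F: d^*_F(y)\geq K/16\}$.
Every edge of $G^*$ meets $L$, so $\sum_{y\in L\cap F}d^*_F(y)\geq K|F|/8$, and therefore $|Y|\geq |F|/16$.

\medskip

\noindent {\bf Case 2:} $\Phi(q)<4K^2$ and $\log K\leq s^3$.

\medskip

Take $X=F$. For $y\in Y$ we have $qd^*_F(y)\geq 2r$, so $\psi(d^*_F(y))\geq 1/2$ by Chebyshev's inequality.
Independently of $R_0$, mark each vertex of $Y$ independently with probability $p=100q$.
Call $y\in Y$ {\it good} if it is marked, $d^*_R(y)\geq r$, and no set $N^*(z)$ containing $y$ contains $20000r$ other marked vertices.
By \eqref{equ:tail} and \eqref{equ:L}, the last condition fails with probability at most $K2^{-20000r}\leq 1/4$.
The three conditions are independent, so $y$ is good with probability at least $p\cdot\frac38\cdot\frac34\geq 25q$.

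As $25q|Y|>q|F|$, some outcome has more than $|R|$ good vertices.
They form a $20000r$-frugal set, and $20000r\leq \gamma/2$. So Claim 2 applies.

\medskip

\noindent {\bf Case 3:} $\Phi(q)<4K^2$ and $\log K> s^3$.

\medskip

Here $o(1)$ denotes a term tending to $0$ as $s\to\infty$, uniformly in $K>2^{s^3}$.
We repeatedly use that $(r\log K)^{O(r)}=K^{o(1)}$.

We first pass to a nearly regular structure.
For $x\in F$, let $\deg(x)$ be the number of $y\in Y$ with $x\in N^*(y)$.
The set $Z=\{x\in F:\deg(x)>K^4\}$ has size at most $|Y|/K^3$.
For $K/32\leq d\leq K$ we have $\psi(d)\geq \frac12(qd/r)^r\geq K^{-1/2-o(1)}\geq 1/K$.
So if half of the vertices $y\in Y$ had $d^*_Z(y)\geq K/32$, then
$$\sum_{y\in Y}\psi(d^*_Z(y))\geq \frac{|Y|}{2K}\geq \frac{K^2|Z|}{2}>4K^2q|Z|,$$
a contradiction.
It follows that $\sum_{x\in F\setminus Z}\deg(x)\geq K|Y|/64$.

Put $h=\lfloor K/(640\log K)\rfloor$.
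The interval $[1,K^4]$ is covered by at most $5\log K$ dyadic intervals.
Hence there are $\Delta\geq 1$ and $X\subseteq F$ such that
$$\Delta\leq \deg(x)<2\Delta \ \text{ for all } x\in X, \qquad \sum_{x\in X}\deg(x)\geq 2h|Y|.$$
Since $|Y|\geq |X|/16$, we have $\Delta\geq h/16$.
For each $y\in Y$, divide $N^*(y)\cap X$ into disjoint {\it blocks} of size $h$, leaving fewer than $h$ vertices over.
We call $y$ the center of these blocks, and regard blocks with different centers as different.
There are at least $\Delta|X|/(2h)$ blocks.
Every vertex lies in fewer than $2\Delta$ blocks and is the center of at most $K/h$ blocks.

Set
$$\mu=qh,\qquad \rho=\frac{\mu^r}{r!},\qquad p=\frac{100\mu}{\Delta\rho}.$$
Then $\mu\leq K^{-1/(2r)}$ and $\mu^{-r}=K^{1/2+o(1)}$, so $p\leq K^{-1/2+o(1)}$.
Independently of $R_0\subseteq X$, mark each block independently with probability $p$.
The {\it leaves} of a block are its vertices in $R_0$.
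A block is {\it active} if it is marked and has exactly $r$ leaves.
This has probability $p\binom hr q^r(1-q)^{h-r}\geq p\rho/2$.
So the expected number of active blocks is at least $25q|X|$.

Call an active block $T$ with center $y$ {\it good} if none of the following occurs:
\begin{itemize}
\item[(E1)] some leaf of $T$ is not in $R$;
\item[(E2)] more than $2000r^2$ other active blocks share a leaf with $T$;
\item[(E3)] some set $N^*(z)$ contains $y$ and the centers of $6r$ other active blocks, whose sets of leaves are disjoint from each other and from that of $T$.
\end{itemize}
Fix $T$ and condition on its being active, so that its set $S$ of leaves is a uniformly random $r$-subset of $T$.
By \eqref{equ:survive}, the event (E1) has probability at most $1/4$.

For (E2), consider another block $T'$ and put $c=|T\cap T'|$.
For $1\leq j\leq r$, the probability that $T'$ is active and $|S\cap T'|=j$ is at most
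$$p\Big(\frac{rc}{h}\Big)^j\frac{\mu^{r-j}}{(r-j)!}\leq p\rho\Big(\frac{r^2c}{\mu h}\Big)^j.$$
If $c\leq \mu h/(2r^2)$, then the sum over $j\geq 1$ is at most $2p\rho r^2c/(\mu h)$.
Since $\sum_{T'}|T\cap T'|\leq 2\Delta h$, these blocks contribute at most $4p\rho r^2\Delta/\mu=400r^2$
to the expected number of active blocks sharing a leaf with $T$.
As $\mu h/(2r^2)\geq 2s$ and $r=8s$, Proposition \ref{Prop:KST} shows that the number of blocks with $c>\mu h/(2r^2)$ is at most
$$\frac Kh\cdot s\Big(\frac{4r^2}{\mu}\Big)^s=K^{1/16+o(1)}.$$
Each is active with probability at most $p$, so together they contribute at most $1$.
By Markov's inequality, (E2) has probability at most $1/4$.

For (E3), there are at most $K$ choices of $z$ by \eqref{equ:L}, and at most $K^2/h$ blocks have their center in $N^*(z)$.
The $6r$ sets of leaves are pairwise disjoint and lie outside $T$. So (E3) has probability at most
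$$K\Big(\frac{K^2}{h}\,p\binom hr q^r\Big)^{6r}\leq K\Big(\frac{1600K^2\mu}{h^2}\Big)^{6r}\leq K\big(K^{-1/(3r)}\big)^{6r}=\frac1K.$$

Thus an active block is good with probability at least $1/3$, and some outcome has more than $|R|$ good blocks.
With their centers and leaves, they form a rich family of stars on $R$.
Consider the good blocks whose centers lie in a given $N^*(z)$.
Each shares a leaf with at most $2000r^2$ others, and no $6r+1$ of them have pairwise disjoint sets of leaves.
So there are at most $6r(2000r^2+1)\leq\gamma/2$ of them.
By Claim 2, the proof of Lemma \ref{Lem:frugal} is complete.
\qed

\section{The proof of Theorem \ref{Thm:main}}

By enlarging $C$, we may assume that $s\geq s_0$.
Write $g=g(s,t)$, $K=\lceil t+g\rceil$ and $m=8\cdot 10^6s$, and let $\gamma$ be as in Lemma \ref{Lem:frugal}.
Since $K\leq 3Cs^3t$, we have $s+\log K\leq (4+\log (3C))(s+\log t)$.
So if $C$ is large enough, then $\gamma\leq g/100$ and $m\leq g/2000$, and
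\begin{equation}\label{equ:K}
K\geq C_0s,\qquad K\geq 2000m,\qquad K\geq 100\gamma,\qquad K\geq t+\gamma+2m.
\end{equation}

Let $G$ be $K$-connected.
If $G$ has an $s$-connected subgraph on at most $2m$ vertices, then its vertex set can serve as $A$.
So we assume that there is none.
Then $G$ is $K_{s,s}$-free and Proposition \ref{Prop:sparse} applies.
Fix $G^*$ and $N^*$ as in Section 2.
We call a set {\it frugal} if it is $\gamma$-frugal, and {\it large} if it has at least $m$ vertices.
The notation $N(\cdot)$ always refers to $G$.

As is customary in connectivity arguments (see \cite{Kri}), we work inside a minimal set with few neighbors.
Let $X$ be a large set of minimum size subject to $|N(X)|\leq 40K$; the set $V(G)$ is a candidate.
By Proposition \ref{Prop:sparse}(ii), $|X|>900K$. Put
$$Y=N(X),\qquad H=G[X\cup Y].$$

\noindent {\bf Definition 2.} A separation $(P,S,Q)$ of an induced subgraph of $H$ is {\it wide} if both $P\cap X$ and $Q\cap X$ are large.

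\medskip

\noindent {\bf Claim 3.} Every wide separation of $H$ has order more than $20K$. Moreover, there is a matching between $Y$ and $X$ which covers $Y$.

\begin{proof}
Let $(P,S,Q)$ be wide, where by symmetry $|P\cap Y|\leq 20K$.
We have $N(P\cap X)\subseteq S\cup(P\cap Y)$, while $|N(P\cap X)|>40K$ by the minimality of $X$.
Hence $|S|>20K$.

If the matching does not exist, then Hall's theorem gives $Y'\subseteq Y$ with $0<|N(Y')\cap X|<|Y'|$.
The set $X\setminus N(Y')$ is then a large proper subset of $X$ whose neighborhood lies in $(Y\setminus Y')\cup(N(Y')\cap X)$.
This contradicts the minimality of $X$.
\end{proof}

Fix such a matching, and let $\Pi_1$ be the set of its ends in $X$. So $|\Pi_1|\leq 40K$.

\medskip

\noindent {\bf Claim 4.} Let $A\subseteq X\setminus\Pi_1$ be frugal.
If $H-A$ has no wide separation of order less than $K$, then $G-A$ is $t$-connected.

\begin{proof}
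The graph $G-A$ has minimum degree at least $K-\gamma\geq t$.
Suppose that it has a separation $(P,S,Q)$ with $P,Q\neq\emptyset$ and $|S|<t$.
Its restriction to $H-A$ is not wide, so we may assume that $|P\cap X|<m$.
Each vertex of $P\cap Y$ is matched to a vertex of $(P\cup S)\cap X$, and thus $|P\cap Y|<m+|S\cap X|$.
Therefore $S'=(S\setminus X)\cup(P\cap Y)$ has fewer than $t+m\leq K$ vertices.

The set $P'=P\setminus(X\cup Y)$ has no neighbor in $X$, and hence none in $A$. So $N(P')\subseteq S'$.
As $G$ is $K$-connected and $X$ is disjoint from $P'\cup S'$, we must have $P'=\emptyset$.
Then $|P|<2m+t\leq K$, and Proposition \ref{Prop:sparse}(ii) gives $|P|<m$.
Now a vertex of $P$ has fewer than $m+t\leq K-\gamma$ neighbors outside $A$, a contradiction.
\end{proof}

It remains to find a set $A$ as in Claim 4 for which $G[A]$ is $s$-connected.

\medskip

\noindent {\bf Definition 3.} A set $U\subseteq X$ is {\it solid} if $d_U(v)\geq K/5$ for all $v\in U$, and $G[U\cup Y]$ has no wide separation of order less than $K$.
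A triple $(U,F,J)$ of pairwise disjoint subsets of $X$ is {\it feasible} if $U$ is solid, $F$ is large, $J$ is frugal, and $|N(F)\setminus J|\leq 60K$.

\medskip

The triple $(\emptyset,X,\emptyset)$ is feasible.
Fix a feasible triple $(U,F,J)$ with $|U|$ maximum.
By Proposition \ref{Prop:sparse}(ii), we have $|F|>900K$, and either $U=\emptyset$ or $|U|>900K$.

If $U=\emptyset$, let $\Pi_2=\emptyset$.
Otherwise, Claim 3 and Menger's theorem give $20K$ disjoint paths from $U$ to $F$ in $H$.
Stop each of them at its first vertex in $X\setminus U$.
We call the resulting paths {\it exits}, and let $\Pi_2$ be the set of their last vertices.
Every exit lies in $U\cup Y\cup \Pi_2$.

\medskip

\noindent {\bf Claim 5.} There is a frugal set $A\subseteq X\setminus(U\cup\Pi_1\cup\Pi_2)$ such that $G[A]$ is $s$-connected.

\begin{proof}
Let $\Pi=\Pi_1\cup\Pi_2\cup(N(F)\setminus J)$ and $F_0=F\setminus\Pi$.
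Then $|\Pi|\leq 120K$ and $|F_0|\geq 2m$.
For $v\in F_0$ we have $N^*(v)\subseteq F_0\cup\Pi\cup J$.
By Proposition \ref{Prop:sparse}(i), at least half of these vertices $v$ satisfy
$d^*_{F_0}(v)\geq K-K/1000-\gamma\geq K/2$.
Hence $e(G^*[F_0])\geq K|F_0|/8$.
Apply Lemma \ref{Lem:frugal} to $F_0$ and $\Pi$.
The set $A$ that it provides lies in $(F\cup J)\setminus\Pi$, as required.
\end{proof}

Fix this set $A$.
If $H-A$ has no wide separation of order less than $K$, then $(A,V(G)\setminus A)$ is the desired partition, by Claim 4 and frugality.
So suppose for a contradiction that
\begin{equation}\label{equ:wide}
H-A \text{ has a wide separation of order less than } K.
\end{equation}

\noindent {\bf Definition 4.} For $A'\subseteq A$, a separation $(P,S,Q)$ of $H-A'$ is {\it rooted} if it is wide and $P\cap U=\emptyset$.
A vertex $v\in (S\cap X)\setminus U$ is {\it weak} in this separation if $d_{Q\cap X}(v)<K/4$.

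\medskip

\noindent {\bf Claim 6.} There is $A'\subseteq A$ such that the minimum order of a rooted separation of $H-A'$ is exactly $13K$.

\begin{proof}
Let $(P,S,Q)$ be given by \eqref{equ:wide}.
Its restriction to $G[U\cup Y]$ is not wide, so we may assume that $|P\cap U|<m$.
Proposition \ref{Prop:sparse}(ii), applied to $P\cap X$ and $S\cup Y$, gives $|P\cap X|>900K$.
Hence $(P\setminus U,\,S\cup(P\cap U),\,Q)$ is a rooted separation of $H-A$ of order less than $2K$.

Let $A'\subseteq A$ be maximal such that $H-A'$ has no rooted separation of order less than $13K$.
Such a set exists by Claim 3, and we have just seen that $A'\neq A$.
For $a\in A\setminus A'$, the graph $H-A'-a$ has a rooted separation of order less than $13K$.
Adding $a$ to its middle set gives a rooted separation of $H-A'$ of order at most $13K$.
\end{proof}

Put $H'=H-A'$. The next claim is where the maximality of $U$ is used.

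\medskip

\noindent {\bf Claim 7.} Suppose that $H'$ has a rooted separation of order $\ell\leq 17K$ with $w$ weak vertices.
Then $H'$ has a rooted separation of order at most $w+\ell-9K$ with at most $\ell-9K$ weak vertices.

\begin{proof}
Let $(P,S,Q)$ be the given separation and $S^-$ its set of weak vertices. Define
\begin{align*}
W&=U\cup\{v\in (S\cup Q)\cap X:\ d_{Q\cap X}(v)\geq K/4\},\\
Z&=\{v\in X\setminus A':\ d_{S\cup Y}(v)\geq K/1000\}.
\end{align*}
Then $S^-=(S\cap X)\setminus W$, and $|Z|<m$ by Proposition \ref{Prop:sparse}(i).
Every vertex of $X$ has at least $K-\gamma$ neighbors in $H'$, so
\begin{equation}\label{equ:deg}
d_{P\cap X}(v)+d_{Q\cap X}(v)\geq K/2\quad\text{for all } v\in X\setminus(A'\cup Z).
\end{equation}
In particular $(Q\cap X)\setminus Z\subseteq W$.
So each vertex of $W\setminus U$ has at least $K/4-m\geq K/5$ neighbors in $W$.
The vertices of $U$ also have at least $K/5$ neighbors in $W$, as $U$ is solid.

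We show that $W\neq U$. It is enough to check that $(Q\cap X)\setminus U$ is large.
This is clear if $U=\emptyset$.
Otherwise, all $20K$ exits lie in $H'$, and at least $3K$ of them avoid $S$.
These start in $U\setminus S\subseteq Q$, so they end in $(Q\cap X)\setminus U$, as required.

The sets $W$, $P\cap X$ and $A'$ are pairwise disjoint, and $N(P\cap X)\setminus A'\subseteq S\cup Y$ has at most $57K$ vertices.
By the maximality of $|U|$, the triple $(W,P\cap X,A')$ is not feasible.
The only possible reason is that $G[W\cup Y]$ has a wide separation $(P_1,D,P_2)$ of order less than $K$.
By Proposition \ref{Prop:sparse}(ii), $|P_i\cap W|>900K$ for $i=1,2$.
Since $U$ is solid, we may assume that $|P_1\cap U|<m$. Put
$$D^*=\big(D\cup(P_1\cap U)\cup Z\big)\setminus P,\qquad T_i=P_i\setminus(P\cup D^*)\quad (i=1,2).$$
Then $|D^*|\leq 2K$.
Because $S\cup Q\subseteq W\cup Y\cup S^-\cup Z$, the four sets $P$, $T_1$, $T_2$ and $S^-\cup D^*$ partition $V(H')$.
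We record three facts.
\begin{itemize}
\item There is no edge between $T_1$ and $T_2$, and none between $P$ and $(T_1\cup T_2)\setminus S$.
\item The set $U$ is disjoint from $P\cup T_1$.
\item Each $(T_i\setminus S)\cap X$ contains $(P_i\cap W)\setminus(D^*\cup S)$, and so is large.
\end{itemize}
It follows that both
\begin{align*}
\Sigma_1&=\big(P\cup T_1,\ \ S^-\cup D^*\cup(S\cap T_2),\ \ T_2\setminus S\big),\\
\Sigma_2&=\big(T_1\setminus S,\ \ S^-\cup D^*\cup(S\cap T_1),\ \ P\cup T_2\big)
\end{align*}
are rooted separations of $H'$.

The order of $\Sigma_1$ is at most $\ell-|S\cap T_1|+2K$, and it is at least $13K$ by Claim 6.
Thus $|S\cap T_1|\leq \ell-11K$, and the set $E=D^*\cup(S\cap T_1)$ has at most $\ell-9K$ vertices.
So $\Sigma_2$ has order at most $w+\ell-9K$.

Finally, let $v\in S^-\setminus E$. Then $v\notin Z$ and $d_{Q\cap X}(v)<K/4$, so $d_{P\cap X}(v)\geq K/4$ by \eqref{equ:deg}.
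As $P$ lies in the third set of $\Sigma_2$, the vertex $v$ is not weak in $\Sigma_2$.
Hence all weak vertices of $\Sigma_2$ belong to $E$. This proves Claim 7.
\end{proof}

By Claim 6, $H'$ has a rooted separation of order $13K$, which has at most $13K$ weak vertices.
Claim 7 turns it into one of order at most $17K$ with at most $4K$ weak vertices.
A second application of Claim 7 gives a rooted separation of $H'$ of order at most $4K+17K-9K=12K$.
This contradicts Claim 6.
Therefore \eqref{equ:wide} is false, and Theorem \ref{Thm:main} follows.
\qed

\begin{thebibliography}{99}

\bibitem{Diwan} A. A. Diwan, Decomposing graphs with girth at least five under degree constraints, {\it J. Graph Theory} {\bf 33} (2000), 237--239.

\bibitem{Haj} P. Hajnal, Partition of graphs with condition on the connectivity and minimum degree, {\it Combinatorica} {\bf 3} (1983), 95--99.

\bibitem{HMR} H. Hind, M. Molloy and B. Reed, Colouring a graph frugally, {\it Combinatorica} {\bf 17} (1997), 469--482.

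\bibitem{HJJS} Z. Hunter, B. Janzer, O. Janzer and B. Sudakov, Small subgraphs of large minimum degree, arXiv:2610.26763.

\bibitem{JST} O. Janzer, B. Sudakov and I. Tomon, Small subgraphs with large average degree, {\it Combinatorica} {\bf 44} (2024).

\bibitem{Kan} A. Kaneko, On decomposition of triangle-free graphs under degree constraints, {\it J. Graph Theory} {\bf 27} (1998), 7--9.

\bibitem{Kri} M. Kriesell, Minimal connectivity, arXiv:1101.2357.

\bibitem{KO} D. K\"uhn and D. Osthus, Partitions of graphs with high minimum degree or connectivity, {\it J. Combin. Theory Ser. B} {\bf 88} (2003), 29--43.

\bibitem{MW} J. Ma and H. Wu, Partitioning graphs with linear minimum degree, arXiv:2306.08217.

\bibitem{MY} J. Ma and T. Yang, Decomposing $C_4$-free graphs under degree constraints, arXiv:1706.07292.

\bibitem{Mad67} W. Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, {\it Math. Ann.} {\bf 174} (1967), 265--268.

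\bibitem{Mad72} W. Mader, Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte, {\it Abh. Math. Sem. Univ. Hamburg} {\bf 37} (1972), 86--97.

\bibitem{Sti} M. Stiebitz, Decomposing graphs under degree constraints, {\it J. Graph Theory} {\bf 23} (1996), 321--324.

\bibitem{T81} C. Thomassen, Nonseparating cycles in $k$-connected graphs, {\it J. Graph Theory} {\bf 5} (1981), 351--354.

\bibitem{T83} C. Thomassen, Graph decomposition with constraints on the connectivity and minimum degree, {\it J. Graph Theory} {\bf 7} (1983), 165--167.

\bibitem{ZYG} J. Zhou, J. Yan and Y. Gao, A linear bound for a connectivity partition in graphs, arXiv:2610.09365.

\end{thebibliography}

\end{document}
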